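\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\BDV}{\mathrm{BDV}}
\newcommand{\Zh}{\mathrm{Zh}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vv}{\vec v}

\begin{document}

\title[Eigenfunction Expansions]
{Eigenfunction Expansions on Metrized Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the Baker--Rumely expansion of the
Arakelov-Green's function of a metrized graph. The proof shows that the error
after $N$ terms is at most $8\ell/N$, for every graph of length $\ell$ and
every signed measure of mass one.
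\end{abstract}

\maketitle

\section{Introduction}

A metrized graph $\Gamma$ is a connected space obtained by gluing finitely many
segments $[0,L]$, $L>0$, at their endpoints. Such spaces take the place of
Riemann surfaces in the nonarchimedean Arakelov theory of Chinburg and Rumely
\cite{CR} and Zhang \cite{Zh}, where each measure $\mu$ of mass one determines
a Green's function $g_\mu(x,y)$. The main theorem of Baker and Rumely \cite{BR}
is that the Laplacian has a complete system of eigenfunctions relative to
$\mu$, and that
\[
g_\mu(x,y) \ = \ \sum_{n=1}^\infty \frac{f_n(x)\overline{f_n(y)}}{\lambda_n}
\]
uniformly on $\Gamma\times\Gamma$, even if $\mu$ is signed or singular.

We will deduce this theorem from the calculus inequality
\begin{equation}\label{Agmon}
\|u\|_\infty^2 \ \le \ \frac{1}{\ell}\,\|u\|_2^2 + 2\,\|u\|_2\,\|u'\|_2 ,
\end{equation}
in which $\ell$ is the total length of $\Gamma$. Applied to a combination of
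the first few eigenfunctions, it shows that the eigenvalues grow. Applied to
the $N$-th remainder $R$ of the series, it gives
$\|R\|_\infty^2\le (8\ell/N)\|R\|_\infty$, and the theorem follows. Mercer's
theorem, Dini's theorem and the spectral theorem are not used. Completeness of
the eigenfunctions, and joint continuity and positive semidefiniteness of
$g_\mu$, come out as consequences. From functional analysis we need only Riesz's
representation theorem and the fact that a bounded sequence in a Hilbert space
has a weakly convergent subsequence.

We first recall the definitions of \cite{BR} and state the results. No result of
\cite{BR} or \cite{CR} is assumed.

\subsection{The Laplacian and the function $g_\mu$}

Throughout, functions are complex-valued, measures are Borel measures of finite
total variation, and $\mu$ is a real signed measure with $\mu(\Gamma)=1$. After
subdividing, we may suppose that no edge is a loop. We write $\la\ ,\ \ra$ for
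the inner product of $L^2(\Gamma)=L^2(\Gamma,dx)$.

Let $\nu$ be a complex measure. We say that $f\in\BDV(\Gamma)$ and
$\Delta f=\nu$ if $f$ has a finite derivative $d_{\vv}f(p)$ in each direction
$\vv$ leaving each point $p$, and
\begin{equation}\label{LapDef}
\nu(\{p\}) = -\sum_{\vv} d_{\vv}f(p), \qquad
\nu\big((s,t)\big) = f'_+(s)-f'_-(t)
\end{equation}
for every $p\in\Gamma$ and every open subinterval $(s,t)$ of an edge. This
agrees with \cite[\S\S4--5]{BR}. There the right sides of \eqref{LapDef} define
a finitely additive set function, $f\in\BDV(\Gamma)$ means that this set
function has bounded variation, and $\Delta f$ is the measure extending it.

For $y,\zeta\in\Gamma$, let $j_\zeta(x,y)$ be the continuous piecewise affine
function of $x$ that vanishes at $\zeta$ and has Laplacian
$\delta_y-\delta_\zeta$. (Its existence and uniqueness are proved again in
\S\ref{KernelSection}.) The \emph{Arakelov-Green's function} is
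\[
g_\mu(x,y) \ = \ \int_\Gamma j_\zeta(x,y)\,d\mu(\zeta) - C_\mu ,
\]
where the constant $C_\mu$ is chosen so that $\iint g_\mu\,d\mu\,d\mu=0$.

\subsection{Eigenfunctions and the expansion theorem}

Let $\Zh_\mu(\Gamma)$ consist of the continuous, piecewise $\mathcal C^2$
functions $u$ with $u''\in L^1(\Gamma)$ and $\int u\,d\mu=0$. Its completion for
the inner product $\la u,v\ra_\Dir=\la u',v'\ra$ is denoted $\Dir_\mu(\Gamma)$;
by Lemma \ref{DirLemma}, this is a space of continuous functions. A nonzero
$f\in\Dir_\mu(\Gamma)$ is an \emph{eigenfunction of $\Delta$} with eigenvalue
$\lambda\in\CC$ if
\begin{equation}\label{EigenDef}
\la f,u\ra_\Dir \ = \ \lambda\,\la f,u\ra
\qquad\text{for all } u\in\Dir_\mu(\Gamma).
\end{equation}

\begin{theorem}\label{MainTheorem}
The eigenvalues of $\Delta$ on $\Dir_\mu(\Gamma)$, repeated according to
multiplicity, form a sequence $0<\lambda_1\le\lambda_2\le\cdots$ tending to
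infinity. Let $f_1,f_2,\ldots$ be any corresponding $L^2$-orthonormal
eigenfunctions, and let $N\ge1$.

$A)$ The functions $f_n/\sqrt{\lambda_n}$ form an orthonormal basis of
$\Dir_\mu(\Gamma)$, and $\lambda_{N+1}\ge N^2/(4\ell^2)$.

$B)$ For every $F\in\Dir_\mu(\Gamma)$,
\[
\Big\|F-\sum_{n=1}^N\la F,f_n\ra f_n\Big\|_\infty
\ \le \ \sqrt{\frac{8\ell}{N}}\ \|F\|_\Dir .
\]

$C)$ For all $x,y\in\Gamma$,
\[
\Big|g_\mu(x,y)-\sum_{n=1}^N\frac{f_n(x)\overline{f_n(y)}}{\lambda_n}\Big|
\ \le \ \frac{8\ell}{N}.
\]
In $B)$ and $C)$, the series of absolute values also converge uniformly.
\end{theorem}

Without the explicit bounds, this is \cite[Theorem 1.3, Proposition 1.5,
Corollaries 13.4 and 13.6]{BR}. The bounds involve neither $\mu$ nor the shape
of $\Gamma$, and the order $1/N$ in (C) is always exact
(\S\ref{ExampleSection}).

\subsection{The operator $\varphi_\mu$}

Baker and Rumely give two further descriptions of the eigenfunctions. One uses
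the operator $\varphi_\mu(h)(x)=\int g_\mu(x,y)h(y)\,dy$ on $L^2(\Gamma)$. The
following statement, which contains \cite[Theorems 1.4 and 12.1]{BR}, is a step
in their proof of the expansion. Here it will be a consequence.

\begin{theorem}\label{EquivTheorem} { \ }

$A)$ For $0\ne f\in L^2(\Gamma)$ and $0\ne\lambda\in\CC$, these conditions are
equivalent:
\begin{itemize}
\item[$(1)$] $f$ is an eigenfunction of $\Delta$ in $\Dir_\mu(\Gamma)$ with
eigenvalue $\lambda$;
\item[$(2)$] $\varphi_\mu(f)=f/\lambda$;
\item[$(3)$] $f\in\BDV(\Gamma)$, $\int f\,d\mu=0$, and
$\Delta f=\lambda(f\,dx-C\mu)$ for a constant $C$, which is then $\int f\,dx$.
\end{itemize}

$B)$ The $f_n$ form an orthonormal basis of $(\ker\varphi_\mu)^\perp$ in
$L^2(\Gamma)$. The kernel is $\CC h$ if $\mu=h\,dx$ with $h\in L^2(\Gamma)$, and
is zero if $\mu$ has no such density.
\end{theorem}

\subsection{Related Work}

The proof in \cite{BR} takes the properties of $j_\zeta(x,y)$ from \cite{CR},
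shows that $\varphi_\mu$ is compact, and applies the spectral theorem. It then
proves that $\varphi_\mu$ is positive by approximating measures with discrete
ones, matches the eigenfunctions of $\varphi_\mu$ with those of the
Rayleigh--Ritz method, and invokes Mercer's theorem. The authors remark that
Sobolev spaces would probably shorten some of their arguments, and
\S\ref{DirSection}, which is standard material, follows that suggestion. The
estimate \eqref{SupBound} and the use of dominated convergence in Lemma
\ref{RayleighLemma} come from their Lemmas 3.1 and 3.6.

The shortest other route known to us is to recognize $g_\mu$ as a reproducing
kernel in the sense of Aronszajn \cite{Ar}, and to follow the corresponding
proof of Mercer's theorem (see Gheondea \cite{Gh}). Energy spaces are treated
as reproducing kernel spaces by Jorgensen and Pearse \cite{JP} for networks, and
by Anderes, M{\o}ller and Rasmussen \cite{AMR} for graphs with Euclidean edges.
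On that route the spectral theorem supplies a complete system, Parseval's
identity gives pointwise convergence, continuity of the kernel and Dini's
theorem give uniformity on the diagonal, and the Cauchy--Schwarz inequality
extends it off the diagonal. No rate results. We keep the reproducing property
and the minimization of the Rayleigh quotient, and replace everything after them
by the two applications of \eqref{Agmon}.

The devices in those two steps have their own history. Inequality \eqref{Agmon}
is a form of the Agmon, or Gagliardo--Nirenberg, inequality, and Agmon \cite{Ag}
used inequalities of this kind to bound kernels. Applying it to the kernel of a
finite orthonormal family is the idea behind Eden and Foias's proof \cite{EF} of
the Lieb--Thirring inequality. Eigenvalue bounds depending only on $\ell$ are
known with better constants; see Solomyak \cite{So} and Friedlander \cite{Fr}.
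The identity $\|R\|_\Dir^2=R(y)$ used below is the ``power function'' identity
of kernel approximation, which Santin and Schaback \cite{SS} apply to
eigenspaces. The work closest in aim is that of Takhanov \cite{Ta}, who obtains
rates in Mercer's theorem from Gagliardo--Nirenberg inequalities. He takes
Mercer's theorem as an input and needs a kernel of class $\mathcal C^2$, which
$g_\mu$ is not. Our contribution is to combine these devices into a direct proof
of the expansion. We have not found the bound in Theorem \ref{MainTheorem}(C) in
the literature.

\section{The space $\Dir(\Gamma)$ and the Laplacian}\label{DirSection}

In this section we describe $\Dir_\mu(\Gamma)$ concretely and put the equation
$\Delta f=\nu$ in weak form.

Let $\Dir(\Gamma)$ be the space of continuous functions on $\Gamma$ that are
absolutely continuous on each edge, with derivative in $L^2(\Gamma)$.
Integrating along an injective path from $z$ to $x$ gives
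\begin{equation}\label{PathBound}
|w(x)-w(z)| \ \le \ \int_\Gamma|w'|
\qquad (w\in\Dir(\Gamma),\ x,z\in\Gamma).
\end{equation}

\begin{lemma}\label{DirLemma} { \ }

$A)$ Inequality \eqref{Agmon} holds for every $u\in\Dir(\Gamma)$.

$B)$ $\Dir_\mu(\Gamma)=\{u\in\Dir(\Gamma):\int u\,d\mu=0\}$, and on this space
\begin{equation}\label{SupBound}
\|u\|_\infty \ \le \ \sqrt{\ell}\ |\mu|(\Gamma)\,\|u\|_\Dir .
\end{equation}
\end{lemma}

\begin{proof}
A) Use \eqref{PathBound} with $w=|u|^2$ and with $z$ a point where $w$ is least.
Then $w(z)\le\|u\|_2^2/\ell$ and $\int|w'|\le2\|u\|_2\|u'\|_2$.

B) Call the space on the right $H$. For $u\in H$ we have
$u(x)=\int(u(x)-u(z))\,d\mu(z)$, so \eqref{PathBound} gives \eqref{SupBound}.
Hence a Cauchy sequence in $H$ converges uniformly, while its derivatives
converge in $L^2$. Passing to the limit in $u(t)=u(0)+\int_0^tu'$ on each edge
shows that $H$ is complete.

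Functions in $\Zh_\mu(\Gamma)$ have bounded derivative, so they lie in $H$. To
see that they are dense, take $u\in H$, and on each edge approximate $u'$ in
$L^2$ by a polynomial with the same integral. These polynomials are the
derivative of a continuous function that agrees with $u$ at the vertices.
Subtracting a constant puts that function in $\Zh_\mu(\Gamma)$.
\end{proof}

\begin{lemma}\label{WeakLemma}
Let $\nu$ be a complex measure. Then $f\in\BDV(\Gamma)$ and $\Delta f=\nu$ if
and only if $f\in\Dir(\Gamma)$ and
\begin{equation}\label{WeakForm}
\la f,u\ra_\Dir \ = \ \int_\Gamma\bar u\,d\nu
\qquad\text{for all } u\in\Dir(\Gamma).
\end{equation}
\end{lemma}

\begin{proof}
On an edge $[0,L]$, put $V(t)=\nu((0,t])$. By Fubini's theorem,
\begin{equation}\label{Fubini}
\int_0^LV\,\bar u'\,dt \ = \ \int_{(0,L)}\big(\bar u(L)-\bar u(s)\big)\,d\nu(s)
\qquad (u\in\Dir(\Gamma)).
\end{equation}
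We claim that either condition of the lemma implies that, on each edge,
\begin{equation}\label{EdgeForm}
f(t) \ = \ f(0)+\int_0^t\big(c-V(s)\big)\,ds
\end{equation}
for some constant $c$. If $\Delta f=\nu$, then $V(t)=f'_+(0)-f'_+(t)$ for $t<L$
by \eqref{LapDef}. Take $c=f'_+(0)$. Since $V$ is right continuous, the two
sides of \eqref{EdgeForm} are continuous functions with the same right
derivative and the same value at $0$, so they are equal. If instead
\eqref{WeakForm} holds, then \eqref{Fubini} gives $\int_0^L(f'+V)\,\bar u'\,dt=0$
whenever $u$ vanishes outside $(0,L)$. Here $u'$ can be any $L^2$ function of
mean zero, so $f'+V$ is constant almost everywhere. This proves the claim.

We may therefore assume \eqref{EdgeForm}. Then $f\in\Dir(\Gamma)$,
$f'_+(t)=c-\nu((0,t])$ and $f'_-(t)=c-\nu((0,t))$. Thus \eqref{LapDef} holds for
all intervals, and for all points other than vertices. By \eqref{Fubini},
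\[
\int_0^Lf'\,\bar u'\,dt \ = \
\int_{(0,L)}\bar u\,d\nu+f'_-(L)\,\bar u(L)-f'_+(0)\,\bar u(0),
\]
and summing over the edges gives
\[
\int_\Gamma\bar u\,d\nu-\la f,u\ra_\Dir \ = \
\sum_{\text{vertices }p}\Big(\nu(\{p\})+\sum_{\vv}d_{\vv}f(p)\Big)\bar u(p).
\]
The values of $u$ at the vertices are arbitrary, so \eqref{WeakForm} holds
exactly when \eqref{LapDef} holds at the vertices too.
\end{proof}

\section{The kernel $g_\mu(x,y)$}\label{KernelSection}

The proof of Theorem \ref{MainTheorem} uses just one property of $g_\mu$.

\begin{proposition}\label{KernelProp}
For each $y\in\Gamma$, the function $G_y(x)=g_\mu(x,y)$ lies in
$\Dir_\mu(\Gamma)$, and $\la u,G_y\ra_\Dir=u(y)$ for all $u\in\Dir_\mu(\Gamma)$.
\end{proposition}

\begin{proof}
By \eqref{SupBound} and Riesz's theorem, there is a $k_y\in\Dir_\mu(\Gamma)$ with
$\la u,k_y\ra_\Dir=u(y)$ for all $u\in\Dir_\mu(\Gamma)$. We must show that
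$k_y=G_y$. For $u\in\Dir(\Gamma)$, subtracting a constant gives
$\la u,k_y\ra_\Dir=u(y)-\int u\,d\mu$. As $\mu$ is real, Lemma \ref{WeakLemma}
yields $\Delta k_y=\delta_y-\mu$. It follows that
\begin{equation}\label{jFormula}
j_\zeta(x,y) \ = \ k_y(x)-k_\zeta(x)-k_y(\zeta)+k_\zeta(\zeta).
\end{equation}
Indeed, the right side vanishes at $x=\zeta$, has Laplacian
$\delta_y-\delta_\zeta$, and is piecewise affine by \eqref{EdgeForm}. It is the
only such function, because $\Delta f=0$ forces $\|f\|_\Dir=0$ by
\eqref{WeakForm}.

Now integrate \eqref{jFormula} against $d\mu(\zeta)$. The two middle terms
contribute zero, since $k_\zeta(x)=\la k_\zeta,k_x\ra_\Dir=\overline{k_x(\zeta)}$.
The last term equals $\sup|u(\zeta)|^2$ over the unit ball of
$\Dir_\mu(\Gamma)$, so it is bounded and lower semicontinuous, and it contributes
a constant. Thus $g_\mu(x,y)-k_y(x)$ is constant. Integrating against
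$d\mu(x)\,d\mu(y)$ shows that the constant is zero.
\end{proof}

\section{The expansion of $g_\mu(x,y)$}\label{MainSection}

In this section we prove Theorem \ref{MainTheorem}. The eigenfunctions are found
one at a time by Rayleigh's classical principle.

\begin{lemma}\label{RayleighLemma}
Let $H$ be a nonzero closed subspace of $\Dir_\mu(\Gamma)$, and put
$\lambda=\inf\{\|u\|_\Dir^2:u\in H,\ \|u\|_2=1\}$. Then $\lambda>0$, and some
$f\in H$ with $\|f\|_2=1$ satisfies $\la f,u\ra_\Dir=\lambda\la f,u\ra$ for all
$u\in H$.
\end{lemma}

\begin{proof}
A minimizing sequence has a subsequence converging weakly to some $f\in H$, with
$\|f\|_\Dir^2\le\lambda$. By \eqref{SupBound} this subsequence is uniformly
bounded and converges pointwise, so $\|f\|_2=1$ by dominated convergence. Hence
$\lambda=\|f\|_\Dir^2>0$. The form $Q(u,v)=\la u,v\ra_\Dir-\lambda\la u,v\ra$ is
positive semidefinite on $H$ and $Q(f,f)=0$, so $Q(f,u)=0$ by the
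Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Suppose that $N\ge0$ and that $L^2$-orthonormal eigenfunctions $f_1,\ldots,f_N$
with positive eigenvalues have been chosen. By \eqref{EigenDef}, their orthogonal
complement $H_N$ in $\Dir_\mu(\Gamma)$ is the same for both inner products. It is
nonzero because $\Dir_\mu(\Gamma)$ has infinite dimension. Let $f_{N+1}$ and
$\lambda_{N+1}$ be given by Lemma \ref{RayleighLemma} for $H=H_N$. They satisfy
\eqref{EigenDef} for $u\in H_N$, and also for $u=f_1,\ldots,f_N$, where both
sides vanish. So $f_{N+1}$ is an eigenfunction. This produces eigenvalues
$0<\lambda_1\le\lambda_2\le\cdots$ with
\begin{equation}\label{Gap}
\lambda_{N+1}\|u\|_2^2 \ \le \ \|u\|_\Dir^2 \qquad (u\in H_N).
\end{equation}
From now on, $N\ge1$.

\medskip
\emph{The first application of \eqref{Agmon}.}
Fix $y$, and put $u=\sum_{n\le N+1}\overline{f_n(y)}f_n$ and
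$s=\sum_{n\le N+1}|f_n(y)|^2$. Then $u(y)=\|u\|_2^2=s$ and
$\|u\|_\Dir^2\le\lambda_{N+1}s$. So \eqref{Agmon} gives
$s^2\le s/\ell+2s\sqrt{\lambda_{N+1}}$, whence
\[
\sum_{n\le N+1}|f_n(y)|^2 \ \le \ \frac1\ell+2\sqrt{\lambda_{N+1}} .
\]
Integrating over $y$ gives $N+1\le1+2\ell\sqrt{\lambda_{N+1}}$, that is,
$\lambda_{N+1}\ge N^2/(4\ell^2)$.

\medskip
\emph{The second application of \eqref{Agmon}.}
For $F\in\Dir_\mu(\Gamma)$, the remainder $R=F-\sum_{n\le N}\la F,f_n\ra f_n$ is
the projection of $F$ onto $H_N$, orthogonal for both inner products. By
\eqref{Gap} we have $\|R\|_2\le(2\ell/N)\|R\|_\Dir$, so \eqref{Agmon} gives
\begin{equation}\label{Tail}
\|R\|_\infty^2 \ \le \ \Big(\frac{4\ell}{N^2}+\frac{4\ell}{N}\Big)\|R\|_\Dir^2
\ \le \ \frac{8\ell}{N}\,\|R\|_\Dir^2 .
\end{equation}
Since $\|R\|_\Dir\le\|F\|_\Dir$, this proves (B). In particular a function
orthogonal to every $f_n$ is zero, which proves (A).

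For (C), take $F=G_y$. Proposition \ref{KernelProp} shows that
$\la G_y,f_n\ra=\overline{f_n(y)}/\lambda_n$, so $R(x)$ is the difference to be
estimated. It also shows that
\[
\|R\|_\Dir^2 \ = \ \la R,G_y\ra_\Dir \ = \ R(y) \ \le \ \|R\|_\infty .
\]
Inserting this in \eqref{Tail} gives $\|R\|_\infty\le8\ell/N$.

\medskip
\emph{The remaining assertions.}
Taking $x=y$ in (C) gives $\sum_{n>N}|f_n(x)|^2/\lambda_n\le8\ell/N$, and
$\sum_n\lambda_n|\la F,f_n\ra|^2=\|F\|_\Dir^2$ by (A). By the Cauchy--Schwarz
inequality, both series of absolute values converge uniformly.

If $f$ is any eigenfunction, with eigenvalue $\lambda$, then
$(\lambda-\lambda_n)\la f,f_n\ra=0$ for all $n$. By (B), $f$ is a combination of
the finitely many $f_n$ with $\lambda_n=\lambda$. So the $\lambda_n$ list all the
eigenvalues, with the correct multiplicities.

Finally, suppose other orthonormal bases of the eigenspaces are chosen. If $M$
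eigenvalues are less than $\lambda_{N+1}$, then the new $H_N$ lies in the old
$H_M$, and $\lambda_{M+1}=\lambda_{N+1}$. Thus \eqref{Gap} still holds, and so
does everything deduced from it.
\end{proof}

\section{Three descriptions of eigenfunctions, and applications}

We now derive Theorem \ref{EquivTheorem} and the two applications stated in
\cite[Theorem 1.6, Proposition 1.7]{BR}. The next lemma and the proof of
Corollary \ref{EnergyCor} follow \cite[\S13]{BR}.

\begin{lemma}\label{AnnLemma}
A complex measure $\nu$ satisfies $\int f_n\,d\nu=0$ for all $n$ if and only if
$\nu\in\CC\mu$.
\end{lemma}

\begin{proof}
Multiples of $\mu$ annihilate the $f_n$. Conversely, if $\nu$ annihilates the
$f_n$, then it annihilates $\Dir_\mu(\Gamma)$ by Theorem \ref{MainTheorem}(B). So
$\nu-\nu(\Gamma)\mu$ annihilates $\Dir_\mu(\Gamma)+\CC=\Dir(\Gamma)$. This space
contains the continuous piecewise affine functions, so it is uniformly dense in
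$\mathcal C(\Gamma)$. Hence $\nu=\nu(\Gamma)\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EquivTheorem}]
Termwise integration gives
$\varphi_\mu(h)=\sum_n\lambda_n^{-1}\la h,f_n\ra f_n$ for $h\in L^2(\Gamma)$.
Thus $\varphi_\mu$ multiplies $f_n$ by $1/\lambda_n$, and its kernel is the
orthogonal complement of the $f_n$. This proves (1) $\Leftrightarrow$ (2). By
Lemma \ref{AnnLemma}, $h$ is in the kernel exactly when $\bar h\,dx\in\CC\mu$.
Since $\mu$ is real, (B) follows.

Assume (1). For $u\in\Dir(\Gamma)$, testing \eqref{EigenDef} against
$u-\int u\,d\mu$ gives \eqref{WeakForm} with $\nu=\lambda(f\,dx-C\mu)$ and
$C=\int f\,dx$. By Lemma \ref{WeakLemma}, (3) holds. Conversely, (3) implies that
$f\in\Dir_\mu(\Gamma)$ and that \eqref{WeakForm} holds with
$\nu=\lambda(f\,dx-C\mu)$. Taking $u\in\Dir_\mu(\Gamma)$ gives (1), and taking
$u=1$ gives $C=\int f\,dx$.
\end{proof}

\medskip
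\noindent{\bf Application: Energy integrals and discriminant sums.}
\medskip

For a complex measure $\nu$, put
$I_\mu(\nu)=\iint g_\mu(x,y)\,d\nu(x)\,\overline{d\nu(y)}$.

\begin{corollary}\label{EnergyCor} { \ }

$A)$ $I_\mu(\nu)\ge0$, with equality exactly when $\nu\in\CC\mu$. In particular,
$\mu$ is the only minimizer of $I_\mu$ among measures of mass one.

$B)$ For $m\ge2$ and $x_1,\ldots,x_m\in\Gamma$,
\[
\frac1{m(m-1)}\sum_{i\ne j}g_\mu(x_i,x_j)
\ \ge \ -\frac{\ell\,|\mu|(\Gamma)^2}{m-1}.
\]
\end{corollary}

\begin{proof}
Termwise integration gives $I_\mu(\nu)=\sum_n\lambda_n^{-1}|\int f_n\,d\nu|^2$,
so (A) follows from Lemma \ref{AnnLemma}. For (B), take $\nu=\sum_i\delta_{x_i}$,
and note that $g_\mu(x,x)=\|G_x\|_\Dir^2\le\ell\,|\mu|(\Gamma)^2$ by Proposition
\ref{KernelProp} and \eqref{SupBound}.
\end{proof}

\section{Sharpness and an example}\label{ExampleSection}

There is no pair $(\Gamma,\mu)$ for which the order $1/N$ can be improved.

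\begin{proposition}
If $\Gamma$ has an edge of length $L$, then for each $N\ge1$ the maximum of the
left side of Theorem $\ref{MainTheorem}(C)$ is at least
$L^2/\big(\pi^2\ell(N+2)\big)$.
\end{proposition}

\begin{proof}
Extend the functions $\sin(k\pi t/L)$, $1\le k\le n+1$, by zero outside that
edge. They span a subspace of $\Dir(\Gamma)$ of dimension $n+1$, on which
$\|u\|_\Dir\le\frac{(n+1)\pi}{L}\|u\|_2$. Since $H_{n-1}$ is cut out of
$\Dir(\Gamma)$ by $n$ linear conditions, it contains a nonzero element of this
subspace. So $\lambda_n\le(n+1)^2\pi^2/L^2$ by \eqref{Gap}. The integral of the
$N$-th remainder along the diagonal is therefore
\[
\sum_{n>N}\frac1{\lambda_n} \ \ge \ \frac{L^2}{\pi^2(N+2)},
\]
and this integral is at most $\ell$ times the maximum.
\end{proof}

\noindent{\bf Example.}
Let $\Gamma=[0,1]$ and $\mu=(1-a)\delta_0+a\delta_1$, with $a\in\RR$. Proposition
\ref{KernelProp} gives $g_\mu(x,0)=a^2-ax$. Thus $g_\mu$ itself has no bound in
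terms of $\ell$ alone. By Theorem \ref{MainTheorem}(C), all of its growth as
$a\to\infty$ is carried by the first term of the expansion, since the remaining
terms have a sum of absolute value at most $8$.

\begin{thebibliography}{AMR}

\bibitem[Ag]{Ag} S.~Agmon, \emph{On kernels, eigenvalues, and eigenfunctions of
operators related to elliptic problems}, Comm. Pure Appl. Math. \textbf{18}
(1965), 627--663.

\bibitem[AMR]{AMR} E.~Anderes, J.~M{\o}ller and J.~G.~Rasmussen, \emph{Isotropic
covariance functions on graphs and their edges}, Ann. Statist. \textbf{48}
(2020), 2478--2503.

\bibitem[Ar]{Ar} N.~Aronszajn, \emph{Theory of reproducing kernels}, Trans. Amer.
Math. Soc. \textbf{68} (1950), 337--404.

\bibitem[BR]{BR} M.~Baker and R.~Rumely, \emph{Harmonic analysis on metrized
graphs}, Canad. J. Math. \textbf{59} (2007), 225--275. Numbering follows
arXiv:math/0407427.

\bibitem[CR]{CR} T.~Chinburg and R.~Rumely, \emph{The capacity pairing}, J. Reine
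Angew. Math. \textbf{434} (1993), 1--44.

\bibitem[EF]{EF} A.~Eden and C.~Foias, \emph{A simple proof of the generalized
Lieb--Thirring inequalities in one-space dimension}, J. Math. Anal. Appl.
\textbf{162} (1991), 250--254.

\bibitem[Fr]{Fr} L.~Friedlander, \emph{Extremal properties of eigenvalues for a
metric graph}, Ann. Inst. Fourier \textbf{55} (2005), 199--211.

\bibitem[Gh]{Gh} A.~Gheondea, \emph{An operator theoretical approach to Mercer's
theorem}, arXiv:2512.06475.

\bibitem[JP]{JP} P.~E.~T.~Jorgensen and E.~P.~J.~Pearse, \emph{A Hilbert space
approach to effective resistance metric}, arXiv:0906.2535.

\bibitem[SS]{SS} G.~Santin and R.~Schaback, \emph{Approximation of eigenfunctions
in kernel-based spaces}, Adv. Comput. Math. \textbf{42} (2016), 973--993.

\bibitem[So]{So} M.~Solomyak, \emph{On the eigenvalue estimates for the weighted
Laplacian on metric graphs}, arXiv:math/0201015.

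\bibitem[Ta]{Ta} R.~Takhanov, \emph{On the speed of uniform convergence in
Mercer's theorem}, arXiv:2205.00487.

\bibitem[Zh]{Zh} S.~Zhang, \emph{Admissible pairing on a curve}, Invent. Math.
\textbf{112} (1993), 171--193.

\end{thebibliography}

\end{document}
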